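\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb, amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\n{\nabla}\def\e{\epsilon}\def\vp{\varphi}
\def\Ric{{\rm Ric}}\def\tr{{\rm tr}\,}
\def\R{{\mathbb R}}\def\S{{\mathbb S}}
\def\W{{\mathcal W}}\def\E{{\mathcal E}}\def\Lie{{\mathcal L}}

\begin{document}

\title[Static spaces and positive isotropic curvature]{Vacuum static spaces, positive isotropic curvature and the Besse conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homogeneous part of the critical point equation for the total scalar curvature is the vacuum static equation
$$
f\,\Ric=Ddf+\frac{s}{n-1}fg.
$$
We show that, in every dimension $n\ge3$, each nondegenerate central configuration of $k\ge2$ point masses gives rise to vacuum static metrics on the connected sum of $k$ copies of $\S^1\times\S^{n-1}$. No symmetry is assumed, and some of these metrics have no Killing fields. In dimension four, many of them have positive isotropic curvature. It follows that every closed four-manifold with positive isotropic curvature has a finite cover carrying a vacuum static metric with positive isotropic curvature. We also prove the Besse conjecture for all vacuum static metrics.
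\end{abstract}

\maketitle

\section{introduction}

Let $M$ be a closed connected manifold of dimension $n\ge3$, and let $\mathcal C$ be the set of unit volume metrics on $M$ with constant scalar curvature. Two equations govern the total scalar curvature functional on $\mathcal C$. Both involve the adjoint of the linearized scalar curvature,
$$
s_g'^*(f)=Ddf-(\Delta f)g-f\,\Ric .
$$
The first is the {\it critical point equation} (CPE)
\begin{equation}\label{cpe}
s_g'^*(f)=z,
\end{equation}
where $z$ is the traceless Ricci tensor. The Besse conjecture \cite{Be} asserts that a solution with $f$ nonconstant is a round sphere. It is known for metrics with harmonic curvature \cite{YCH}, for Bach-flat metrics \cite{QY}, and for three-manifolds with nonnegative Ricci curvature \cite{He}; see also \cite{Laf, YH}. The second is the {\it vacuum static equation}
\begin{equation}\label{static}
s_g'^*(f)=0.
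\end{equation}
If it has a nonconstant solution, we call $(M,g,f)$ a {\it vacuum static space}. At such a metric the scalar curvature map is not a submersion, and $\mathcal C$ may be singular. In both problems the scalar curvature $s$ is a positive constant, and we rescale so that $s=n(n-1)$.

Fischer and Marsden \cite{FM} expected the round sphere to be the only vacuum static space. Kobayashi \cite{Kob} and Lafontaine \cite{Laf} classified the locally conformally flat ones, which include metrics on $\S^1\times\S^{n-1}$. In higher dimensions there are also products with Einstein manifolds and examples derived from B\"ohm metrics \cite{GHP}. In dimension three it was long unknown whether a nodal domain of $f$ can have more than two boundary components (see \cite{Am}). Dias, Gibbons, Santos and Way \cite{DGSW} found such solutions numerically, guided by the Newtonian equilibrium of two masses in a repulsive linear force field. McCormick \cite{Mc} has recently proved, for $n=3$ and in axial symmetry, that any number of small black holes can be balanced on a line. LeFloch and Rozoy \cite{LR} add black holes to the Schwarzschild--de Sitter space; see their paper also for axisymmetric examples due to Ozuch.

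Positive isotropic curvature (PIC) has been proposed as a condition forcing rigidity for both equations. It means that
$$
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}>0
$$
for every orthonormal four-frame. The approach of Hwang and Yun \cite{HY} to the CPE is to deduce from PIC that the $2$-form
$$
\omega=df\wedge i_{\n f}z
$$
vanishes. In \cite{HY2} they state that a vacuum static space with PIC and $\omega=0$ is finitely covered by $\S^n$ or $\S^1\times\S^{n-1}$. We show that the picture is entirely different without the hypothesis $\omega=0$. In dimension four, up to finite covers, the static equation imposes no topological restriction on manifolds with PIC.

The examples come from a general existence theorem. Let $m_1,\dots,m_k>0$. Distinct points $p_1,\dots,p_k\in\R^n$ form a {\it central configuration} if
\begin{equation}\label{force}
F_i(p):=p_i-(n-2)\sum_{j\ne i}m_j\frac{p_i-p_j}{|p_i-p_j|^n}=0\qquad(1\le i\le k).
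\end{equation}
Note that $m_iF_i=\partial U/\partial p_i$, where
$$
U(p)=\frac12\sum_i m_i|p_i|^2+\sum_{i<j}m_im_j|p_i-p_j|^{2-n}.
$$
Let $V$ be the linear span of the $p_i$. It is also their affine hull, since (\ref{force}) gives $\sum m_ip_i=0$. We call the configuration {\it nondegenerate} if the kernel of the Hessian of $U|_{V^k}$ at $p$ consists only of the infinitesimal rotations $(Ap_1,\dots,Ap_k)$, $A\in\mathfrak{so}(V)$.

\begin{thm}\label{thm1}
Let $n\ge3$ and $k\ge2$, and let $p^0$ be a nondegenerate central configuration in $\R^n$ with masses $m_1,\dots,m_k$ and span $V$. For every sufficiently small $\rho>0$ there is a smooth vacuum static space $(M,g_\rho,f_\rho)$, with $M=\#k(\S^1\times\S^{n-1})$, having the following properties.
\begin{itemize}
\item[(1)] $M$ is the double of $\{f_\rho\ge0\}$, which is a ball with $k$ balls removed.
\item[(2)] $\omega\not\equiv0$. In particular, $g_\rho$ is not locally conformally flat and does not have harmonic curvature.
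\item[(3)] If $\dim V\ge n-1$, then the isometry group of $g_\rho$ is finite.
\end{itemize}
\end{thm}

The domain $\{f_\rho\ge0\}$ is a perturbed hemisphere with Schwarzschild necks of mass approximately $\rho^nm_i$ near the points $\rho p_i^0$. The theorem applies, for arbitrary masses, to collinear configurations of any number of points and to regular simplices with at most $n+1$ vertices (Lemma~\ref{examples}). The collinear case with $n=3$ is that of \cite{Mc}. As far as we know, the other cases are new.

Our second result concerns the curvature of these metrics. Although the curvature is unbounded as $\rho\to0$, for $n=4$ the Weyl tensor stays bounded, and we compute its limit.

\begin{thm}\label{thm2}
In Theorem~\ref{thm1}, let $n=4$ and suppose that
\begin{equation}\label{tidal}
\sum_{j\ne i}\frac{2m_j}{|p^0_i-p^0_j|^4}<1\qquad(1\le i\le k).
\end{equation}
Then $g_\rho$ has positive isotropic curvature for all small $\rho$. This applies to the regular simplices with $2\le k\le5$ and arbitrary masses.
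\end{thm}

\begin{thm}\label{thm3}
A closed orientable four-manifold with torsion-free fundamental group admits a metric with PIC if and only if it admits a vacuum static metric with PIC. Every closed four-manifold with PIC has a finite cover that admits a vacuum static metric with PIC.
\end{thm}

One might hope to find a counterexample to the Besse conjecture among so many static metrics. Our last result excludes this, with no assumption on curvature or topology.

\begin{thm}\label{thm4}
Let $(g,f)$ be a solution of {\rm(\ref{cpe})} on a closed manifold of dimension $n\ge3$, with $f$ nonconstant. If $\ker s_g'^*\ne0$, then $(M,g)$ is a round sphere.
\end{thm}

This was known for locally conformally flat metrics \cite{Laf} and for three-manifolds with vanishing second homology \cite{HCY}. We do not settle the Besse conjecture when $\ker s_g'^*=0$. The bearing of Theorem~\ref{thm2} on the argument of \cite{HY} is explained in Remark~\ref{gap}.

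To prove Theorem~\ref{thm1} we glue Einstein metrics in dimension $n+1$. We follow the scheme of solving modulo obstructions used by Biquard \cite{Bi} and Ozuch \cite{Oz} for orbifold singularities. Here the obstruction is the force (\ref{force}). We add the gauge term to the Einstein tensor, as in \cite{Oz}, which also lets us absorb the rotational degeneracy.

\vskip .5pc
\noindent
{\bf Notations:} We put $q=n-2$. The operators $\delta$, $\delta^*$ and $\mathring R$ are those of \cite{Be}, while $\Delta=\tr Dd$. The Weyl tensor is $\W$, and $h^\circ$ is the traceless part of $h$. A prime on a curvature quantity denotes its linearization. Constants $C$ do not depend on $\rho$.

\section{Some preliminaries and operators}

\subsection{Invariant tensors}
Let $(\Omega,g)$ be an $n$-manifold with compact boundary, and let $u$ be positive in its interior. Suppose that $g$ extends evenly and $u$ oddly to smooth tensors on the double of $\Omega$, and that $|\n u|$ is a positive constant $c_j$ on each boundary component $\Sigma_j$. Put
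$$
G=g+u^2d\theta^2 .
$$
Then $\Ric_G=\Lambda G$ if and only if $u\,\Ric_g=Ddu+\Lambda ug$ and $\Delta u=-\Lambda u$. In that case $s_g=(n-1)\Lambda$, and $s_g'^*(u)=0$ on the double.

If $\theta$ is given the period $2\pi/c_j$, then near $\Sigma_j$ the metric $G$ is a smooth metric on the product of a disc with $\Sigma_j$. We measure regularity at $\Sigma_j$ in this local model. All our tensors will be {\it invariant}, that is, preserved by the maps $\theta\mapsto\pm\theta+{\rm const}$. It therefore does not matter that the periods differ. An invariant vector field has no $\partial_\theta$ component, and an invariant symmetric $2$-tensor has the form
\begin{equation}\label{pair}
h=h_\Omega+2\phi\,u^2d\theta^2 .
\end{equation}
It is smooth exactly when $h_\Omega$ and $\phi$ have smooth even extensions and $2\phi=h_\Omega(N,N)$ on $\partial\Omega$, where $N$ is the unit normal. If $h$ is smooth and small, then $G+h$ is a metric of the same type as $G$.

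Integrals are taken over $\Omega$ with the measure $u\,dv_g$, so $\partial\Omega$ produces no boundary terms. Elliptic regularity and the maximum principle are local, and hold as on a manifold without boundary. If $\Omega$ is compact, then $D^*D+1:C^{2,\alpha}\to C^{0,\alpha}$ is invertible on invariant tensors, by the Lax--Milgram theorem and local regularity.

\subsection{The operator $L$}
For a constant $\Lambda$, put
$$
E=\Ric_G-\Lambda G,\qquad \E(G)=E-\tfrac12(\tr E)\,G .
$$
The tensor $\E(G)$ is divergence free, and it vanishes only if $E=0$. Let
$$
\beta h=\delta h+\tfrac12d\,\tr h,\qquad P=D^*D-2\mathring R,\qquad Lh=\E'(h)+\delta^*\beta h .
$$
If $E=0$, then $E'(h)=\frac12Ph-\delta^*\beta h$ \cite{Be}. If $G$ is Ricci-flat, we also have $\beta P=D^*D\beta$ and $2\beta\delta^*=D^*D$.

\begin{lem}\label{triangular}
If $\Ric_G=\Lambda G$, then
$$
(Lh)^\circ=\frac12Ph^\circ,\qquad
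\tr Lh=\frac{n-1}2(\Delta+\Lambda)\tr h-\frac{n+1}2\,\delta\delta h^\circ .
$$
For any $G$, the operator $L$ is elliptic. If $\Omega$ is compact, it is Fredholm of index zero.
\end{lem}
\begin{proof}
We have $Lh=\frac12Ph-\frac12(\tr E'(h))G$ and $\tr E'(h)=-\Delta\tr h+\delta\delta h-\Lambda\tr h$. The operator $P$ preserves the trace decomposition and acts on the trace as $-\Delta-2\Lambda$. This gives the formulas. For general $G$ they hold up to terms of order zero. Hence $L$ differs by lower order terms from a triangular operator whose diagonal entries are nonzero multiples of $D^*D+1$.
\end{proof}

\subsection{The Schwarzschild metric}
For $m>0$ let $w=\frac m2|y|^{-q}$. On $\{y\in\R^n: w\le1\}$ put
$$
g_m=(1+w)^{4/q}|dy|^2,\qquad u_m=\frac{1-w}{1+w},\qquad G_m=g_m+u_m^2d\theta^2 .
$$
The metric $G_m$ is Ricci-flat. We write $L_m$ for its operator $L$, with $\Lambda=0$. Define $t\ge0$ by $w=e^{-qt}$, and let $\gamma$ be the round metric of $\S^{n-1}$. Then
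$$
g_m=(2m)^{2/q}\cosh^{4/q}(qt/2)\,(dt^2+\gamma),\qquad u_m=\tanh(qt/2).
$$
On this space an estimate $O(\cdot)$ includes derivatives, each of which gains a factor $|y|^{-1}$. It is understood in $C^{2,\alpha}$ for variations of the metric and in $C^{0,\alpha}$ for curvature quantities. For explicitly given tensors it holds to all orders.

Put $\kappa=q\coth qt$. For $l\ge1$, a nonzero smooth even solution of
\begin{equation}\label{ode}
\psi''+\kappa\psi'=l(l+q)\psi
\end{equation}
has increasing absolute value. The exponents at infinity are $l$ and $-l-q$, so $\psi=ce^{lt}(1+O(e^{-qt}))$ with $c\ne0$. Taking $l=1$, we obtain for each $v\in\R^n$ a smooth $G_m$-harmonic function
$$
\xi_v=\psi(t)\langle v,y/|y|\rangle=\langle v,y\rangle+O(|y|^{1-q}).
$$
Its Hessian $o_v=Dd\xi_v=O(|y|^{1-n})$ is traceless, is divergence free, and is a Lie derivative of $G_m$. Hence $Po_v=0$. Also $o_v\ne0$ for $v\ne0$, since a Killing field preserves the norm of the curvature and is therefore tangent to the spheres. By symmetry and scaling, $\int\langle o_v,o_{v'}\rangle=c_2m\langle v,v'\rangle$ with $c_2=c_2(n)>0$. The divergence theorem then gives
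\begin{equation}\label{flux}
\int_{|y|=\ell}o_v(v',N)=c_2m\langle v,v'\rangle+O(\ell^{-q})|v||v'| .
\end{equation}

The next lemma is proved in the Appendix. Its first part is a form of the perturbative uniqueness of the Schwarzschild metric (cf. \cite{Kod}). We write $\W'(h)$ for the variation of the Weyl tensor of $g_m$ in the direction $h_\Omega$.

\begin{lem}\label{linear}
Let $h$ be smooth and invariant, with $\Ric_{G_m}'(h)=0$ and $h=O(|y|^d)$ for some $d<2$.
\begin{itemize}
\item[(1)] If $d<0$, then $h=\Lie_XG_m$ for a smooth invariant vector field $X$.
\item[(2)] If $n=4$, then $\W'(h)=0$.
\end{itemize}
\end{lem}

\begin{lem}\label{kernel}
Let $0<\mu<1$. If $h$ is invariant, $L_mh=0$ and $h=O(|y|^{-\mu})$, then $h=o_v$ for some $v\in\R^n$.
\end{lem}
\begin{proof}
By Lemma~\ref{triangular}, $Ph^\circ=0$. Thus $D^*D\beta h^\circ=0$, and $\beta h^\circ=0$ by the maximum principle. Therefore $\Ric'(h^\circ)=0$, and Lemma~\ref{linear} gives $h^\circ=\delta^*X$. Moreover $D^*DX=2\beta h^\circ=0$.

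The standard identity expressing $D^2X$ through $D\delta^*X$ and the curvature gives
$$
|D^2X|\le C|y|^{-n}|X|+C|y|^{-1-\mu}.
$$
By Gronwall's inequality along rays, $DX$ is bounded and $|X|\le C|y|$. The Euclidean second derivatives of $X$ are then $O(|y|^{-1-\mu})$. Hence $X=Ay+O(|y|^{1-\mu})$ for a constant matrix $A$, which is skew because $h^\circ\to0$. We subtract the Killing field $Ay$. The Euclidean Laplacian of $X$ is now $O(|y|^{-2-\mu})$ and $X$ grows sublinearly, so $X$ tends to a constant vector $v$. The maximum principle gives $X=\n\xi_v$, that is, $h^\circ=o_v$. Finally $\tr h$ is harmonic by Lemma~\ref{triangular}, so it vanishes.
\end{proof}

\section{Approximate solutions}

Fix $p^0$ as in Theorem~\ref{thm1} and take $\Lambda=n$. Let $p$ range over a small neighborhood of $p^0$ in $V^k$, and let $A\in\mathfrak{so}(V)$ with $|A|\le1$. All estimates are uniform in $(p,A)$. In this section and the next, all tensors are also required to be $O(V^\perp)$-invariant. Put
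$$
\e=\rho^{n/q},\qquad r_i=|x-\rho p_i|,\qquad r=\min_ir_i,\qquad w_i=\frac{m_i}2\Big(\frac\e{r_i}\Big)^{q},
$$
and $\Omega=\{x\in\R^n:|x|\le2,\ w_i\le1\text{ for all }i\}$. Note that $\e\rho=\rho^{2+2/q}\ge\rho^4$.

For a metric $e^{2a}|dx|^2+e^{2b}d\theta^2$ we have, with $\psi=b+qa$ and Euclidean derivatives,
\begin{equation}\label{ricci}
\begin{aligned}
\Ric|_{\R^n}&=-\partial^2\psi+q\,da\otimes da+da\otimes db+db\otimes da-db\otimes db\\
&\qquad-(\Delta a+\langle da,d\psi\rangle)|dx|^2,\\
\Ric_{\theta\theta}&=-e^{2b-2a}(\Delta b+\langle db,d\psi\rangle).
\end{aligned}
\end{equation}
The unit sphere $\S^{n+1}$ and the Schwarzschild metrics correspond to
\begin{gather*}
a_0=-\log\Big(1+\frac{|x|^2}4\Big),\qquad b_0=\log\frac{4-|x|^2}{4+|x|^2},\\
a_i=\frac2q\log(1+w_i),\qquad b_i=\log\frac{1-w_i}{1+w_i}\qquad(1\le i\le k).
\end{gather*}
Fix a cutoff function $\chi\ge0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\chi_i=\chi(r_i/(R_0\e))$, where $R_0$ is a large constant. For $i\ge1$ put $a^{(i)}=\sum_{0\le j\le k,\,j\ne i}a_j$, and define
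$$
a=a_0+\chi(2|x|)\sum_{i\ge1}a_i-\sum_{i\ge1}\chi_i\big(a^{(i)}-a^{(i)}(\rho p_i)\big).
$$
Define $b^{(i)}$ and $b$ in the same way, and let
$$
G_*=e^{2a}|dx|^2+e^{2b}d\theta^2 .
$$
Near each boundary component, $G_*$ is exactly a round or a Schwarzschild metric. Hence it is of the type considered in Section 2.1.

Let $c_0=\frac1{10}\min_{i\ne j}|p_i^0-p_j^0|$. On $\{r_i\le3c_0\rho\}$ we have $|\partial^ja^{(i)}|+|\partial^jb^{(i)}|\le C_j\rho^{2-j}$. There we use the {\it neck coordinate} $y=(x-\rho p_i)/\e$, and we rescale $\theta$ so that
\begin{equation}\label{neck}
\e_i^{-2}G_*=e^{2\tilde a}g_{m_i}+e^{2\tilde b}u_{m_i}^2d\theta^2=G_{m_i}+O(\e\rho|y|).
\end{equation}
Here $\e_i=\e\exp a^{(i)}(\rho p_i)=\e(1+O(\rho^2))$ and $\tilde a=(1-\chi_i)(a^{(i)}-a^{(i)}(\rho p_i))$, and $\tilde b$ is defined likewise. The error in (\ref{neck}) is at most $O(\rho^2)$. In neck coordinates, norms and integrals refer to $G_{m_i}$. The same holds for every integral containing a tensor $o_v$.

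Let $|\cdot|_{j,\alpha}(x)$ be the $C^{j,\alpha}$ norm for $G_*$ on a ball about $x$ whose radius is a small fixed multiple of $r(x)$, with each derivative multiplied by $r(x)$. The metrics $r(x)^{-2}G_*$ have uniformly bounded geometry on these balls, where we let $\theta\in\R$ away from $\partial\Omega$. Put
$$
\mu=\frac1{100n},\qquad \sigma=\min\Big\{1,\frac2q\Big\}-\frac1{100q}>0,
$$
$$
\|h\|=\sup\,(r/\e)^\mu|h|_{2,\alpha},\qquad \|S\|'=\sup\,r^2(r/\e)^\mu|S|_{0,\alpha}.
$$
Finally, define
$$
X_A=\Big(1-\sum_i\chi_i\Big)Ax,\qquad S_*=\E(G_*)+\tfrac12\Lie_{X_A}G_* .
$$

\begin{lem}\label{error}
Each of the two terms of $S_*$ satisfies $|\cdot|_{j,\alpha}\le C_j\rho^n(\rho+r)r^{1-n}$. In particular, $\|S_*\|'\le C\rho^{2+\sigma}$, and in neck coordinates both terms are $O(\e\rho|y|^{1-n})$.
\end{lem}
\begin{proof}
Where $r\le2R_0\e$, the claimed bound is comparable to $\rho/\e$, and it follows from (\ref{neck}). Where $\frac12\le|x|\le1$, the metric is round up to $O(\rho^n)$. For $|x|\ge1$ both terms vanish.

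In the remaining region $a=\sum a_j$ and $b=\sum b_j$. By (\ref{ricci}), the tensor $\Ric-nG_*$ then consists of a multiple of $e^{2a}-e^{2a_0}=O(\rho^nr^{-q})$ and of products of $(da_i,db_i)$ with $(da_j,db_j)$ for $i\ne j$. If $r=r_i$, then $|da_i|+|db_i|\le C\rho^nr^{1-n}$. For the other holes we have $|da_j|+|db_j|\le C\rho^n(\rho+r)^{1-n}\le C\rho$, and $|da_0|+|db_0|\le C(\rho+r)$. This gives the bound for $\E(G_*)$. The bound for $\Lie_{X_A}G_*$ holds because $|Ax|\le C(\rho+r)$ and $Ax$ preserves $|dx|^2$, $a_0$ and $b_0$. Derivatives are estimated in the same way.

Lastly, $\rho^n(\rho+r)r^{3-n}$ is at most $C\e\rho$ for $r\le\rho$ and at most $C\rho^3$ for $r\ge\rho$. Since $\e^{-\mu}=\rho^{-1/(100q)}$, the estimate of $\|S_*\|'$ follows.
\end{proof}

We now compute the component of $S_*$ along the tensors $o_v$. Let $\hat\chi_i=\chi(r_i/(c_0\rho))$ and $c_1=(n-1)|\S^{n-1}|$.

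\begin{lem}\label{balance}
For a unit vector $v\in V$,
$$
\int\langle S_*,\hat\chi_io_v\rangle=\e\rho\,m_i\Big(\langle c_1F_i(p)+c_2Ap_i,v\rangle+O(\rho^{2/(n-1)})\Big).
$$
\end{lem}
\begin{proof}
Let $\ell=(\rho/\e)^{1/(n-1)}$, so that $\ell^{-q}=\ell\e/\rho=\rho^{2/(n-1)}$. By Lemma~\ref{error}, the region $|y|\ge\ell$ contributes $O(\e\rho\ell^{-q})$.

The tensor $\E(G_*)$ is divergence free for $G_*$. By (\ref{neck}), its divergence for $G_{m_i}$ is $O(\e\rho^3|y|^{-n})$. Therefore
$$
\int_{|y|\le\ell}\langle\E(G_*),o_v\rangle=\int_{|y|=\ell}\E(G_*)(\n\xi_v,N)+O(\e\rho^3\log\ell).
$$
On $|y|=\ell$ we may discard terms of size $\e\rho\ell^{1-n}(\ell^{-q}+\ell\e/\rho)$. Of the terms listed in the proof of Lemma~\ref{error}, only the products of
$$
(da_i,db_i)\approx(\zeta,-q\zeta),\qquad \zeta=-m_i|y|^{1-n}N,
$$
with the constant vectors $({\bf a},{\bf b})=\e(\n_xa^{(i)},\n_xb^{(i)})(\rho p_i)$ remain. Put $\varpi=\langle\zeta,{\bf b}+q{\bf a}\rangle$. By (\ref{ricci}), these products contribute $(n-1)(\zeta\otimes{\bf b}+{\bf b}\otimes\zeta)-\varpi|dy|^2$ to $\Ric|_{\R^n}$, and $q\varpi$ to the Ricci curvature in the unit $\theta$-direction. Their contribution to $\E|_{\R^n}$ is thus
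$$
(n-1)\big(\zeta\otimes{\bf b}+{\bf b}\otimes\zeta-\langle\zeta,{\bf b}\rangle|dy|^2\big),
$$
and the boundary integral is $-c_1m_i\langle{\bf b},v\rangle$ up to the allowed error. Differentiating $b^{(i)}$ gives
\begin{equation}\label{grad}
{\bf b}=-\e\rho\,\big(F_i(p)+O(\rho^2)\big),
\end{equation}
which yields the first term.

Next, $\Lie_{X_A}G_*=\Lie_ZG_{m_i}+O(\e\rho^3|y|^{-1})$, where $Z=\e\rho(1-\chi_i)(Ap_i+\e\rho^{-1}Ay)$ in the coordinate $y$. Since $\delta o_v=0$, the second term of $S_*$ contributes $\int_{|y|=\ell}o_v(Z,N)+O(\e\rho^3\log\ell)$. We conclude by (\ref{flux}).
\end{proof}

Let $\mathcal H$ be the space of invariant $h\in C^{2,\alpha}$ such that $\int\langle h,\chi_io_v\rangle=0$ for all $i$ and all $v\in V$. We take $R_0$ so large that $\chi_io_v\ne0$ for $v\ne0$. Note that $\|\chi_io_v\|'\le C|v|$.

\begin{lem}\label{inverse}
Let $L$ be the operator associated with $G_*$. For small $\rho$, the map
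$$
\mathcal H\times V^k\to C^{0,\alpha},\qquad(h,\lambda)\mapsto S=Lh-\sum_i\chi_io_{\lambda_i},
$$
is an isomorphism, and $\|h\|+|\lambda|\le C\|S\|'$.
\end{lem}
\begin{proof}
The map has index zero by the proof of Lemma~\ref{triangular}, so it suffices to prove the estimate. Suppose that it fails. Then there is a sequence with $\rho\to0$, $\|h\|+|\lambda|=1$ and $\|S\|'\to0$. We pass to subsequences freely.

In the $i$-th neck, $\e_i^{-2}h$ converges in $C^2_{\rm loc}$ to a tensor $h_\infty=O(|y|^{-\mu})$ with $L_{m_i}h_\infty=\chi_io_v$, where $v=\lim\lambda_i$. Since $o_v$ is traceless and $Po_v=0$, integration by parts gives $\int\chi_i|o_v|^2=0$. Hence $v=0$. By Lemma~\ref{kernel}, $h_\infty=o_{v'}$, and $v'\in V$ by $O(V^\perp)$-invariance. The definition of $\mathcal H$ then forces $h_\infty=0$.

Thus $\lambda\to0$. By the Schauder estimates there are points $x_\rho$ at which $(r/\e)^\mu|h|\ge1/C$. Put $\bar r=r(x_\rho)$; by the previous paragraph, $\bar r/\e\to\infty$. The tensors $(\bar r/\e)^\mu h$ have norm at most $(r/\bar r)^{-\mu}$, and norm at least $1/C$ at $x_\rho$.

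If $\bar r\to0$, we rescale by $\bar r$. The limit is a nonzero solution of $Lh=0$ for the flat metric, with $\Lambda=0$, on the complement of a nonempty finite set $Z\subset\R^n$. It is bounded by ${\rm dist}(\cdot,Z)^{-\mu}$. The components of $h^\circ$ are harmonic. Their singularities are removable because $\mu<n-2$, and they decay at infinity, so $h^\circ=0$. The same argument then gives $\tr h=0$, a contradiction.

If $\bar r$ stays away from zero, the limit is a nonzero solution of $Lh=0$ on $\S^{n+1}$ minus the circle $\{x=0\}$, bounded by $C|x|^{-\mu}$. The circle has codimension $n$, so the singularity is again removable. Lemma~\ref{triangular} gives $(D^*D+2)h^\circ=0$, so $h^\circ=0$ and $(\Delta+n)\tr h=0$. But $n$ is not an eigenvalue of $\S^{n+1}$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

For $G=G_*+h$ put $X=(\beta h)^\sharp+X_A$, where $\beta$ and $\sharp$ refer to $G_*$. We first solve
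\begin{equation}\label{gauged}
\E(G)+\tfrac12\Lie_XG=\sum_i\chi_io_{\lambda_i}.
\end{equation}

\begin{lem}\label{solve}
Let $\sigma'=\min\{\sigma,2/(n-1)\}$. For every small $\rho$ there are $p$, $A$ and $h$ solving {\rm(\ref{gauged})} with $\lambda=0$, such that
\begin{equation}\label{size}
\|h\|\le C\rho^{2+\sigma},\qquad|p-p^0|\le C\rho^{\sigma'}.
\end{equation}
\end{lem}
\begin{proof}
The left side of (\ref{gauged}) is $S_*+Lh+\frac12\Lie_{X_A}h+Q(h)$, where $Q$ is at least quadratic. Since $\e/r$ is bounded, for small $h_1,h_2$ we have
$$
\|Q(h_1)-Q(h_2)\|'\le C(\|h_1\|+\|h_2\|)\|h_1-h_2\|,\qquad\|\Lie_{X_A}h\|'\le C|A|\,\|h\| .
$$
Restrict $A$ to a small ball independent of $\rho$. By Lemmas~\ref{error} and \ref{inverse}, the contraction principle gives a solution $(h,\lambda)\in\mathcal H\times V^k$ with $\|h\|\le C\rho^{2+\sigma}$. For fixed $\rho$, we identify the domains $\Omega$ for nearby $p$ by equivariant diffeomorphisms that are translations near the holes and the identity near $|x|=2$. The data then vary continuously, so $\lambda$ is continuous in $(p,A)$.

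We pair (\ref{gauged}) with $\hat\chi_io_v$, where $v\in V$ is a unit vector. Put $\hat h=\e_i^{-2}h$, which is $O(\rho^{2+\sigma}|y|^{-\mu})$ in neck coordinates. The tensor $P(\hat\chi_io_v)$ is $O(|y|^{-1-n})$ and is supported where $|y|$ is comparable to $\rho/\e$. Hence
$$
\int\langle L_{m_i}\hat h,\hat\chi_io_v\rangle=\frac12\int\langle\hat h,P(\hat\chi_io_v)\rangle=O(\e\rho^{1+\sigma}).
$$
By (\ref{neck}) and $\e|y|\le C\rho$, the terms $Lh-L_{m_i}\hat h$ and $Q(h)$ are $O(\rho^{4+\sigma}|y|^{-2})$. They contribute $O(\rho^{4+\sigma})=O(\e\rho^{1+\sigma})$. The term $\Lie_{X_A}h$ is $O(\e\rho^{3+\sigma}|y|^{-1-\mu})$ and contributes less. Lemma~\ref{balance} now gives
$$
\int\chi_i\langle o_{\lambda_i},o_v\rangle=\e\rho\,m_i\big(\langle\Theta_i(p,A),v\rangle+O(\rho^{\sigma'})\big),\qquad\Theta_i=c_1F_i(p)+c_2Ap_i .
$$

Give $V^k$ the inner product $\sum m_i\langle\cdot,\cdot\rangle$, and restrict $p-p^0$ to the orthogonal complement of $\mathfrak{so}(V)p^0$. The differential of $F$ at $p^0$ is self-adjoint, and its kernel is $\mathfrak{so}(V)p^0$. The map $A\mapsto Ap^0$ is injective because the $p_i^0$ span $V$. Hence $\Theta$ is a diffeomorphism from a neighborhood of $(p^0,0)$ onto a neighborhood of $0\in V^k$. By Brouwer's theorem, a continuous perturbation of $\Theta$ of size $O(\rho^{\sigma'})$ vanishes at a point within $C\rho^{\sigma'}$ of $(p^0,0)$. At that point $\lambda=0$.
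\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The solution in Lemma~\ref{solve} is smooth, because (\ref{gauged}) is a quasilinear elliptic system with smooth coefficients. Since $\E(G)=-\frac12\Lie_XG$ is divergence free,
$$
\int|\E(G)|^2=-\int\langle\E(G),DX\rangle=0,
$$
where the integrals refer to $G$. Thus $\Ric_G=nG$. Write $G=g_\rho+f_\rho^2d\theta^2$. By Section 2.1 we obtain a smooth vacuum static space on the double of $\Omega$, which is $\#k(\S^1\times\S^{n-1})$. This proves (1).

Put $x=\rho\bar x$ and
$$
\Psi(\bar x)=-\frac12|\bar x|^2-\sum_jm_j|\bar x-p_j^0|^{-q}.
$$
By (\ref{size}), $\rho^{-2}g_\rho\to|d\bar x|^2$ and $\rho^{-2}(f_\rho-1)\to\Psi$ in $C^2_{\rm loc}$ away from the points $p_j^0$. The static equation reads $fz=Ddf+fg$. It follows that $2f\omega=df\wedge d|\n f|^2$, and that $|z|^2$ converges locally uniformly to $|\partial^2\Psi+I|^2$.

For (2) it is therefore enough to show that $d\Psi\wedge d|\n\Psi|^2\not\equiv0$. Let $\varrho=|\bar x-p_1^0|$. Near $p^0_1$ we can write $\Psi=-m_1\varrho^{-q}-\frac12\varrho^2+H$, where $H$ is harmonic. It is not constant, because its continuation has a pole at $p^0_2$. Let $H_l$ be its first nonzero homogeneous Taylor term of degree $l\ge1$. For a unit vector $e$ tangent to the spheres about $p_1^0$,
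$$
(d\Psi\wedge d|\n\Psi|^2)(\partial_\varrho,e)=2(qm_1)^2\varrho^{1-2n}\big((l+n-1)\,e(H_l)+O(\varrho^l)\big),
$$
which is not identically zero. So $\omega\not\equiv0$ for small $\rho$. On a vacuum static space, $\omega$ is $-f$ times a contraction of the Cotton tensor with $\n f$ \cite[Section 2]{HY2}. Hence the Cotton tensor does not vanish, which gives the rest of (2).

For (3), suppose that $g_\rho$ has a nonzero Killing field for a sequence $\rho\to0$. Normalize its $1$-jet at a fixed point $\bar x$. The equation of Killing transport shows that a subsequence converges in $C^1_{\rm loc}$ to a nonzero Euclidean Killing field $K$. The function $|\partial^2\Psi+I|^2$ is constant along the orbits of $K$ and tends to infinity at each $p_j^0$. So $K$ vanishes at every $p^0_j$, and hence on $V$. This is impossible if $\dim V\ge n-1$. The compact isometry group of $g_\rho$ is therefore finite.
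\end{proof}

We close this section with the classical examples of Moulton \cite{Mo} and Lagrange.

\begin{lem}\label{examples}
Let $m_1,\dots,m_k>0$, with $k\ge2$ and total mass $\bar m$.
\begin{itemize}
\item[(1)] Every ordering of the masses on a line is realized by a nondegenerate central configuration.
\item[(2)] If $k\le n+1$, the regular simplex with side $(q\bar m)^{1/n}$ and center of mass $0$ is a nondegenerate central configuration. For $n=4$ it satisfies {\rm(\ref{tidal})}.
\end{itemize}
\end{lem}
\begin{proof}
On the set of points of $\R^k$ with a given ordering, $U$ is proper and has positive definite Hessian. This gives (1). For (2), let $\bar p$ be the center of mass and $r_{ij}=|p_i-p_j|$. Then
$$
U=\frac{\bar m}2|\bar p|^2+\sum_{i<j}m_im_j\Big(\frac{r_{ij}^2}{2\bar m}+r_{ij}^{-q}\Big).
$$
Near a simplex spanning $V$, the functions $\bar p$ and $r_{ij}$ are coordinates on a slice to the $O(V)$-orbits. In these coordinates $U$ has a nondegenerate minimum at $\bar p=0$, $r_{ij}^n=q\bar m$. For $n=4$ the sum in (\ref{tidal}) equals $1-m_i/\bar m$.
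\end{proof}

\section{Static spaces with positive isotropic curvature}

Throughout this section $n=4$, so that $\e=\rho^2$, $\sigma=\frac{199}{200}$ and $\sigma'=\frac23$. A four-manifold has PIC if and only if all eigenvalues of $\W^\pm$ are less than $s/6$ \cite{MW}. In our normalization $s/6=2$. Given a unit vector $N$, the Weyl tensor is determined by its {\it electric part} $\W(N,\cdot,N,\cdot)$ and its {\it magnetic part} $\W(\cdot,\cdot,\cdot,N)$, both restricted to $N^\perp$. If the magnetic part vanishes, then $\W^+$ and $\W^-$ have the same eigenvalues as the electric part. We take $N$ to be radial.

The bound (\ref{size}) is far too weak to control $\W$ on the necks. The following estimate improves it there.

\begin{lem}\label{weyl}
Let $\ell$ be large, and let $h$ be an invariant tensor on the region $|y|\le3\ell$ of the Schwarzschild space. Suppose that $h=O(B_1)$ and $\Ric'(h)=O(B_2|y|^{-2})$ for constants $B_1,B_2$. Then on $|y|\le\ell$,
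$$
|\W'(h)|\le C(B_1\ell^{-7/4}+B_2),
$$
where $C$ does not depend on $\ell$.
\end{lem}
\begin{proof}
Let $C^{j,\alpha}_d$ be the space of invariant tensors that are $O(|y|^d)$ in the scaled $C^{j,\alpha}$ sense. On invariant tensors, $P$ and $D^*D$ are asymptotic to the componentwise Laplacian of $\R^4$. Such a formally self-adjoint operator is Fredholm from $C^{j+2,\alpha}_d$ to $C^{j,\alpha}_{d-2}$ when $d\notin\mathbb Z$, and is Fredholm of index zero when $-2<d<0$ (see \cite{Ba, LM}, and \cite{Ma} for H\"older spaces).

Put $h_1=\chi(|y|/\ell)h$. By the maximum principle, $D^*D$ is invertible on $1$-forms for $d=-1$. So we can solve $D^*DX=-2\beta h_1$. Then $h_2=h_1+\delta^*X$ lies in the closed subspace $\mathcal B=\ker\beta$ of $C^{2,\alpha}_{7/4}$, and
$$
\|Ph_2\|_{C^{0,\alpha}_{-1/4}}=2\|\Ric'(h_1)\|_{C^{0,\alpha}_{-1/4}}\le C(B_1\ell^{-7/4}+B_2).
$$
The restriction of a Fredholm operator to a closed subspace has closed range. Hence the distance from $h_2$ to $\mathcal B\cap\ker P$ satisfies the same bound. Elements of $\mathcal B\cap\ker P$ are smooth and satisfy $\Ric'=0$, so $\W'$ vanishes on them by Lemma~\ref{linear}(2). Finally, $\W'(h_2)=\W'(h_1)$ because $g_m$ is conformally flat.
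\end{proof}

The leading term of $\W$ comes from the response of a neck to a quadratic potential (cf. \cite{KS}). We verify the formula in the Appendix.

\begin{lem}\label{quadrupole}
For every harmonic homogeneous quadratic polynomial $\Phi$ on $\R^4$ there is a smooth invariant tensor $h_\Phi$, depending linearly and $O(4)$-equivariantly on $\Phi$, such that $\Ric'(h_\Phi)=0$ and
$$
h_\Phi=\Phi\,(2u_m^2d\theta^2-g_m)+O(1)\qquad\text{as }|y|\to\infty .
$$
The magnetic part of $\W'(h_\Phi)$ vanishes. In an orthonormal frame, its electric part is $-\frac34(\cosh t)^{-2}\,(\partial^2\Phi|_{y^\perp})^\circ$.
\end{lem}

Put $\tau_{ij}=2m_j|p^0_i-p^0_j|^{-4}$ and $e_{ij}=(p^0_i-p^0_j)/|p^0_i-p^0_j|$. Let $e_{ij}^\top$ be the projection of $e_{ij}$ to $y^\perp$.

\begin{lem}\label{limit}
Let $\ell=\rho^{-2/3}$. As $\rho\to0$, the Weyl tensor of $g_\rho$ tends to zero uniformly on $\{r\ge\ell\e\}$. Uniformly on $\{r_i\le\ell\e\}$, its magnetic part is $o(1)$ and its electric part is
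$$
\frac3{\cosh^2t}\sum_{j\ne i}\tau_{ij}\,(e_{ij}^\top\otimes e_{ij}^\top)^\circ+o(1).
$$
\end{lem}
\begin{proof}
The metric $e^{2a}|dx|^2$ is conformally flat, so (\ref{size}) gives $|\W|\le C\rho^{2+\sigma}r^{-2}$. This tends to zero on $\{r\ge\ell\e=\rho^{4/3}\}$.

Now consider the region $|y|\le3\ell$ of the $i$-th neck. Write $m=m_i$ and $H=\e_i^{-2}G-G_m$. By (\ref{neck}) and (\ref{size}), $H=O(\rho^{7/3})$. The equation $\Ric(G_m+H)=4\e_i^2(G_m+H)$ therefore gives
\begin{equation}\label{almost}
\Ric'(H)=4\e_i^2G_m+O(\rho^{14/3}|y|^{-2}).
\end{equation}
Let $\Phi$ be the quadratic Taylor term of $-\sum_{j\ne i}m_j|\cdot-p_j|^{-2}$ at $p_i$. It is harmonic, and
\begin{equation}\label{hess}
\partial^2\Phi=\sum_{j\ne i}\tau_{ij}(I-4e_{ij}\otimes e_{ij})+o(1).
\end{equation}
We expand $\tilde a$ and $\tilde b$ by Taylor's formula. The cubic remainders are $O(\e^3\rho^{-1}\ell^3)=O(\rho^3)$. By (\ref{grad}) and (\ref{size}), the linear term of $\tilde b$ is $O(\rho^{3+2/3}\ell)=O(\rho^3)$. Hence
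\begin{align*}
\tilde a&=(1-\chi_i)\big(\langle{\bf a},y\rangle-\tfrac14\e^2|y|^2-\tfrac12\e^2\Phi\big)+O(\rho^3),\\
\tilde b&=(1-\chi_i)\big(-\tfrac12\e^2|y|^2+\e^2\Phi\big)+O(\rho^3),
\end{align*}
with $|{\bf a}|\le C\rho^3$. The vector field $Z=(1-\chi_i)(\langle{\bf a},y\rangle y-\frac12|y|^2{\bf a})$ is conformal for large $|y|$, and
$$
\Lie_ZG_m=2(1-\chi_i)\langle{\bf a},y\rangle g_m+O(\rho^3).
$$
Thus, up to $O(\rho^{2+\sigma})$, the tensor $H$ is the sum of $\Lie_ZG_m$, $\e^2h_\Phi$ and an $O(4)$-invariant tensor. The first two have average zero over $O(4)$. If $\bar H$ is the average of $H$, it follows that
$$
H_1:=H-\bar H-\Lie_ZG_m-\e^2h_\Phi=O(\rho^{2+\sigma}).
$$
Subtracting from (\ref{almost}) its average, we get $\Ric'(H_1)=O(\rho^{14/3}|y|^{-2})$. By Lemma~\ref{weyl}, on $|y|\le\ell$,
$$
|\W'(H_1)|\le C(\rho^{2+\sigma+7/6}+\rho^{14/3})=o(\rho^4)=o(\e^2).
$$
Rotationally symmetric metrics are conformally flat, so $\W'(\bar H)=0$ and $\W'(\Lie_ZG_m)=0$. The nonlinear terms in $H$ are $O(\rho^{14/3})$. Hence the Weyl tensor of $\e_i^{-2}g_\rho$ equals $\e^2\W'(h_\Phi)+o(\e^2)$. We scale back and apply Lemma~\ref{quadrupole} and (\ref{hess}).
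\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
On the three-dimensional space $y^\perp$, the eigenvalues of $(e_{ij}^\top\otimes e_{ij}^\top)^\circ$ are at most $\frac23$. By Lemma~\ref{limit}, every eigenvalue of $\W^\pm$ is at most $2\max_i\sum_{j\ne i}\tau_{ij}+o(1)$. By (\ref{tidal}), this is less than $2$ for small $\rho$. The last assertion is Lemma~\ref{examples}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By the classification in \cite{Ha, CZ, CTZ}, a closed orientable four-manifold with PIC and torsion-free fundamental group is diffeomorphic to $\#k(\S^1\times\S^3)$ for some $k\ge0$. Moreover, every closed four-manifold with PIC is finitely covered by one of these. For $k=0$ take the round sphere. For $k=1$ take $\S^1(\frac12)\times\S^3(\frac1{\sqrt2})$, with a first eigenfunction of the circle as potential. For $k\ge2$ the manifold is a $(k-1)$-fold cyclic cover of $\#2(\S^1\times\S^3)$, and we pull back the solution given by Theorem~\ref{thm2} for two masses.
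\end{proof}

\begin{rem}\label{gap}
In the March 2021 version of \cite{HY}, the proof of Theorem 5.6 derives $\omega=0$ from PIC. It uses only properties of $\omega$ that also hold on vacuum static spaces, with $f$ in place of $1+f$. Theorems~\ref{thm1} and \ref{thm2} show that such an argument cannot succeed for $n=4$. Indeed, the formula for $\delta\omega$ in the proof of Lemma 5.5 there omits connection terms. By Theorem~\ref{thm4} our metrics do not solve the CPE, so they do not contradict the statements of \cite{HY}.
\end{rem}

\section{CPE with $\ker s_g'^*\ne0$}

Here we prove Theorem~\ref{thm4}. A solution of the CPE with nonconstant potential and harmonic curvature is a round sphere \cite{YCH}. It thus suffices to show that the Cotton tensor vanishes. Let $u=1+f$ and $0\ne v\in\ker s_g'^*$. Then
$$
uz=Ddu+(u-1)g,\qquad vz=Ddv+vg .
$$
Hence $X=v\n u-u\n v$ satisfies $\Lie_Xg=2vg$. The zero set of $v$ is a hypersurface \cite{FM}, so the open set $M'=\{v\ne0,\ X\ne0\}$ is dense. Where $X\ne0$, put $\phi=|X|^{-1}$ and $\bar g=\phi^2g$.

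\begin{lem}\label{split}
Locally on $M'$ we have $\bar g=d\tau^2+g_\Sigma$, $X=\partial_\tau$ and $\phi=\phi_1(\tau)+\phi_2$, where $\phi_2$ is a function on $\Sigma$. There are functions $K$ and $\eta$ on $\Sigma$ such that $\Ric_\Sigma=Kg_\Sigma$ and $Dd\phi_2=\eta g_\Sigma$. With $J=\phi_1'''/\phi_1'$, they satisfy
\begin{equation}\label{separate}
\phi\,(K+J)=(n-1)(\phi_1''-\eta),\qquad q\,d\eta=-K\,d\phi_2 .
\end{equation}
\end{lem}
\begin{proof}
The field $X$ is a unit Killing field of $\bar g$. It is hypersurface orthogonal, since $X=v^2\n(u/v)$. So it is parallel, which gives the splitting. From $\Lie_Xg=2vg$ we get $v=-\phi_\tau/\phi$. Then $d(u/v)=v^{-2}\phi^{-2}d\tau=\phi_\tau^{-2}d\tau$, so $\phi_\tau$ is a nowhere vanishing function of $\tau$ alone.

By the formulas for a conformal change, the traceless part of the equation for $v$ says that
$$
\overline\Ric+(n-1)\phi^{-1}\bar Dd\phi-(\phi v)^{-1}\bar Dd(\phi v)
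$$
is a multiple of $\bar g$. Since $\phi v=-\phi_1'$, we obtain $\phi\,\Ric_\Sigma^\circ+(n-1)(Dd\phi_2)^\circ=0$. Differentiating in $\tau$ shows that both terms vanish. Comparing the $\tau$-direction with the directions of $\Sigma$ gives the first equation in (\ref{separate}). The second is the contracted Ricci identity for $d\phi_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $n\ge4$. Then $K$ is locally constant, so $\bar g$ has parallel Ricci tensor, and its Weyl tensor is that of $g_\Sigma$. The Ricci identity for $d\phi_2$ and (\ref{separate}) give $\bar\W(\cdot,\cdot,\cdot,\bar\n\phi)=0$. The Cotton tensors of $g$ and $\bar g$ differ by a multiple of this tensor. So the Cotton tensor of $g$ vanishes on $M'$, and hence on $M$.

Let $n=3$. By (\ref{separate}),
$$
z=\big(\overline\Ric+\phi^{-1}\bar Dd\phi\big)^\circ=\tfrac12(J-K)\,(d\tau^2)^\circ .
$$
Differentiating the first equation in (\ref{separate}) along $\tau$ and along $\Sigma$ gives
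$$
\phi J'=(J-K)\phi_1',\qquad\phi\,dK=-(J-K)\,d\phi_2 .
$$
Thus $c=(J-K)/\phi$ is locally constant on $M'$, and $dK=-c\,d\phi_2$. The smooth function $|z|^2|X|^6$ equals $c^2/6$ on $M'$, so it is constant on $M$. If it is zero, then $g$ is Einstein and we are done.

Otherwise $X$ has no zeros. Then $\bar g$ is a metric on all of $M$, and its universal cover is $\R\times\Sigma$ for a complete surface $\Sigma$. By continuity, $\phi=\phi_1+\phi_2$, $Dd\phi_2=\eta g_\Sigma$ and $dK=-c\,d\phi_2$ hold globally, with a constant $c\ne0$. The curvature $K$ descends to $M$, so it attains its maximum and its minimum. If $K$ were not constant, $\phi_2$ would be a nonconstant function with pure trace Hessian and two critical points. By Tashiro's theorem \cite{Ta}, $\Sigma$ would be a sphere. The Kazdan--Warner identity \cite{BE} for the conformal field $\n\phi_2$ would then give
$$
0=\int_\Sigma\langle\n K,\n\phi_2\rangle=-c\int_\Sigma|\n\phi_2|^2,
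$$
a contradiction. So $K$ is constant, $g$ is locally conformally flat, and the Cotton tensor vanishes.
\end{proof}

\section{Appendix}

We prove Lemmas~\ref{linear} and \ref{quadrupole}. By scaling we may assume $2m=1$.

\subsection{the linearized equations on the cylinder}
We use the conformal change of Agostiniani and Mazzieri \cite{AM}. For a metric $g+u^2d\theta^2$ with $u<1$, put $u=\tanh(q\vp/2)$ and $\bar g=(1-u^2)^{2/q}g$. The metric is Ricci-flat if and only if
\begin{equation}\label{cylinder}
\bar\Delta\vp=0,\qquad\overline\Ric=q\coth(q\vp)\,\bar Dd\vp+q\big(|d\vp|^2\bar g-d\vp\otimes d\vp\big).
\end{equation}
For $G_m$ we have $\bar g=dt^2+\gamma$ and $\vp=t$.

Let $h$ be as in (\ref{pair}), and put $\bar h=(1-u_m^2)^{2/q}h_\Omega$. The variations of $\vp$ and $\bar g$ are
$$
\dot\vp=q^{-1}\phi\sinh qt\qquad\text{and}\qquad\bar h-2u_m\dot\vp\,\bar g .
$$
We subtract the Lie derivative along $\dot\vp\,\partial_t$, which removes the variation of $\vp$. We then remove the mixed components by subtracting the Lie derivative along a field $Z$ tangent to the spheres. This field is found by integration in $t$, with $Z=0$ at $t=0$. Since $\dot\vp$ is odd and $Z$ is even in $t$, both fields are smooth and invariant. The variation of $\bar g$ becomes $2\nu\,dt^2+\eta$, where
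\begin{equation}\label{reduce}
\nu=\tfrac12\bar h_{tt}-u_m\dot\vp-\partial_t\dot\vp,\qquad
\eta=\bar h|_{\S^{n-1}}-2u_m\dot\vp\,\gamma-\Lie_Z\gamma .
\end{equation}
The smoothness condition in Section 2.1 gives $\nu=0$ at $t=0$.

Put $K=\frac12\partial_t\eta$. To first order, the normal, mixed and tangential components of $\bar Dd\vp$ are $-\nu_t$, $-d\nu$ and $K$. By the Gauss, Codazzi and Riccati equations, the linearization of (\ref{cylinder}) is
\begin{gather}
\tr K=\nu_t,\qquad\nu_{tt}-\kappa\nu_t+\Delta\nu=0,\qquad{\rm div}\,K-d\,\tr K=-\kappa\,d\nu,\label{lin1}\\
\Ric_\gamma'(\eta)-q\eta=K_t+\kappa K+Dd\nu-2q\nu\gamma .\label{lin2}
\end{gather}
All operators here are those of $\gamma$, and $\kappa=q\coth qt$ as before.

For $n=4$, the magnetic part of the linearized Weyl tensor of $\bar g$ is, up to sign, the traceless part of the exterior covariant derivative $d^DK$. The electric part is the variation of the traceless tangential part of $\bar R(N,\cdot,N,\cdot)-\frac12\overline\Ric$. By (\ref{cylinder}) it equals
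\begin{equation}\label{electric}
-\big(K_t+Dd\nu+\tfrac12\kappa K\big)^\circ .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{linear}]
By (\ref{reduce}), $|\nu|\le Ce^{(q+d)t}$. A coefficient $\nu_l$ of $\nu$ along a spherical harmonic of degree $l$ satisfies
$$
\Big(\frac{\nu_l'}{\sinh qt}\Big)'=\frac{l(l+q)\,\nu_l}{\sinh qt},\qquad\nu_l(0)=0 .
$$
The indicial roots at $t=0$ are $0$ and $2$, so a nonzero solution can be normalized by $\nu_l\sim t^2$. Then $\nu_l'/\sinh qt$ is positive and nondecreasing, and $\nu_l$ is unbounded. The exponents at infinity are $l+q$ and $-l$, so $\nu_l$ grows like $e^{(l+q)t}$. Therefore $\nu_l=0$ for all $l>d$.

Every symmetric $2$-tensor on the sphere is the orthogonal sum of a traceless divergence free (TT) tensor and a tensor $\psi\gamma+\Lie_Y\gamma$. The operator $\Ric'_\gamma-q$ preserves this splitting and equals $\frac12(D^*D+2)$ on TT tensors. The eigenvalues of $D^*D+2$ on TT tensors are $l(l+q)$ with $l\ge2$ \cite{RO}; on $\S^2$ there are no such tensors. By (\ref{lin2}), the coefficients of the TT part of $\eta$ are even solutions of (\ref{ode}) with $l\ge2$. By (\ref{reduce}), they are also the coefficients of the TT part of $\bar h|_{\S^{n-1}}$, so they are bounded by $Ce^{dt}$. Hence the TT parts of $\eta$ and $K$ vanish.

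(1) If $d<0$, then $\nu=0$. By (\ref{lin1}), $K$ is TT, so $K=0$. Thus $\eta=\psi\gamma+\Lie_Y\gamma$ does not depend on $t$. The trace of (\ref{lin2}) gives $\Delta\psi=-(n-1)\psi$. So $\psi\gamma=-Dd\psi$ is also a Lie derivative of $\gamma$, which proves (1).

(2) If $d<2$, then $\nu$ contains only the degrees $0$ and $1$, so $(Dd\nu)^\circ=0$. By (\ref{lin1}), ${\rm div}\,K^\circ$ is the differential of a first spherical harmonic, and is therefore dual to a conformal field. But the divergence of a traceless tensor is orthogonal to all conformal fields. Hence $K^\circ$ is TT, and so $K^\circ=0$. Both the magnetic part and (\ref{electric}) then vanish.
\end{proof}

\subsection{the quadratic solution}

\begin{proof}[Proof of Lemma~\ref{quadrupole}]
Let $Y=\Phi|_{\S^3}$, ${\sf c}=\cosh2t$ and ${\sf s}=\sinh2t$. Define
$$
h_\Phi=Y\Big({\sf c}\,u_m^2d\theta^2+\frac{\cosh^2t}2\big((3-{\sf c})\,dt^2-(3+{\sf c})\,\gamma\big)\Big).
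$$
This tensor satisfies the smoothness condition of Section 2.1. It has the stated asymptotics, because ${\sf c}=2|y|^2+O(1)$. In the notation of (\ref{reduce}), we have $\dot\vp=\frac14{\sf sc}\,Y$ and $Z=-\frac1{16}{\sf s}^2\n Y$, and so
$$
\nu=-\tfrac54{\sf s}^2Y,\qquad\eta=-\tfrac12({\sf c}^2+3)Y\gamma+\tfrac18{\sf s}^2DdY,\qquad K={\sf sc}\,\big(\tfrac14DdY-Y\gamma\big).
$$
Here $\kappa=2{\sf c}/{\sf s}$, $\Delta Y=-8Y$ and ${\rm div}\,DdY=-6\,dY$. The equations (\ref{lin1}) follow by substitution. On $\S^3$ we have $\Ric_\gamma'(\psi\gamma)=-\frac12(Dd\psi+(\Delta\psi)\gamma)$, and $\Ric'_\gamma-2$ annihilates Lie derivatives of $\gamma$. Both sides of (\ref{lin2}) therefore equal $({\sf c}^2+3)(\frac14DdY-Y\gamma)$. Hence $\Ric'(h_\Phi)=0$.

The tensor $d^DK$ is a multiple of $dY\wedge\gamma$, so the magnetic part vanishes. The expression (\ref{electric}) equals
$$
\big(-\tfrac12({\sf c}^2+{\sf s}^2)+\tfrac54{\sf s}^2-\tfrac14{\sf c}^2\big)(DdY)^\circ=-\tfrac34(DdY)^\circ=-\tfrac34(\partial^2\Phi|_{y^\perp})^\circ .
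$$
Passing from $\bar g$ to $g_m=(\cosh t)^2\bar g$ multiplies orthonormal components by $(\cosh t)^{-2}$.
\end{proof}

\end{document}
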